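\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

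\begin{document}

\title{Formality of the Ext-algebra of Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Bodzenta and J. K\"ulshammer showed that Koszul duality turns the $A_\infty$-structure on the extensions of standard modules over a quasi-hereditary algebra into the one for costandard modules. We use this to decide, for every block of category $\cO$ and every regular integral block of parabolic category $\cO$, whether the $\Ext$-algebra of the Verma modules is formal. In a regular block, formality turns out to be equivalent to the Gabber--Joseph formula for the dimensions of the $\Ext$-groups. We list the blocks where it holds, in all Lie types. In all the others, every minimal model has a non-zero product $m_3$.
\end{abstract}

\maketitle

\section{Introduction}

The standard modules over a quasi-hereditary algebra form a full exceptional collection in its derived category. The derived category, and even the module category, can be rebuilt from their $\Ext$-algebra $E$, provided that $E$ is equipped with its $A_\infty$-structure, see \cite{Kel01, KKO14}. One calls $E$ formal if the higher products can be chosen to vanish. In that case the Yoneda product alone contains all the information. The basic examples come from the BGG category $\cO$ and its parabolic versions, where the standard modules are the (parabolic) Verma modules. Here $E$ also appears in geometry: it is assembled from the cohomology of open Richardson varieties \cite{RSW14, ES23}, and for Grassmannians it is an algebra of Lefschetz thimbles \cite{MS22}.

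The study of the higher products on $E$ was begun by A. Klamt and C. Stroppel \cite{Kla10, KS12}, for the parabolic block attached to the Grassmannian of $n$-planes. They proved formality for $n=1$, constructed a minimal model with $m_3\neq0$ for $n=2$, and found a model with $m_k=0$ for $k\geq n^2+2$ in general. Starting from Klamt's tables, C. Y. Mak and I. Smith proved that $E$ is not formal for the Grassmannian of planes in $\C^4$, see \cite[Lemma A.1]{MS22}. For the other parabolic subalgebras, and for category $\cO$ itself, the problem of deciding when $E$ is formal has to our knowledge remained open, apart from the few blocks recalled below. This paper solves it for all blocks of $\cO$ and all regular integral parabolic blocks.

Let $(W,S)$ be the Weyl group of a complex semisimple Lie algebra and let $I\subset S$. We write $\cO^I$ for the principal block of the corresponding parabolic category and $\cO_I$ for its Koszul dual, a singular block of $\cO$. By W. Soergel's theorem \cite{Soe90}, every block of $\cO$ is equivalent to some $\cO_I$, with $W$ its integral Weyl group. The standard modules $\Delta_x$ of $\cO^I$ are indexed by $W/W_I$. The statement known as the Gabber--Joseph conjecture, after \cite{GJ81}, predicts that
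\begin{equation}\label{GJ}
\dim\Ext^i(\Delta_x,\Delta_y)=(-1)^{\ell(y)-\ell(x)-i}\cdot\big(\text{coefficient of $q^i$ in the $R$-polynomial of $x,y$}\big).
\end{equation}
B. Boe showed in \cite{Boe92} that this is false in general, even for $I=\emptyset$. Our first result says that the higher products are precisely what makes it fail (see Theorem \ref{criterion}).

\begin{thm*}
For the $\Ext$-algebra $E$ of the standard modules in $\cO^I$ the following are equivalent:
\begin{enumerate}[(1)]
\item $E$ is formal.
\item $E$ has a minimal model with $m_3=0$.
\item $E$ is a Koszul algebra when $\Ext^*(\Delta_x,\Delta_y)$ is given degree $\ell(y)-\ell(x)$.
\item The Gabber--Joseph formula \eqref{GJ} holds for all $x$ and $y$.
\end{enumerate}
They hold if and only if the $\Ext$-algebra of the Verma modules in $\cO_I$ is formal.
\end{thm*}

We then determine when these conditions are met (Theorem \ref{classification}). They hold for $(W,I)$ if and only if they hold for each irreducible factor of $W$.

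\begin{thm*}
Let $W$ be irreducible. The $\Ext$-algebra of the standard modules in $\cO^I$, or in $\cO_I$, is formal exactly in the following cases:
\begin{enumerate}[(a)]
\item $I=S$, or $W$ has rank at most two;
\item $W$ has type $A_n$ and $S\setminus I$ is one of $\{s_1\}$, $\{s_1,s_2\}$, $\{s_n\}$, $\{s_{n-1},s_n\}$;
\item $W$ has type $B_n$ and $W_I$ has type $B_{n-1}$;
\item $W$ has type $A_3$ and $I=\emptyset$.
\end{enumerate}
\end{thm*}

Here type $B_n$ includes type $C_n$. In particular, for the principal block of a simple Lie algebra of rank at least three, $E$ is formal only for $\mathfrak{sl}_4$. Along the way we show that in all our blocks $E$ is generated, as an $A_\infty$-algebra, by the homomorphisms and first extensions between standard modules of adjacent lengths (Theorem \ref{generation}). We also lower the vanishing bound for Grassmannians from $k\geq n^2+2$ to $k\geq\binom n2+3$ (Proposition \ref{grassmannian}). Blocks which are parabolic and singular at the same time are not treated.

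The idea behind the first theorem comes from the paper \cite{BK18} of A. Bodzenta and J. K\"ulshammer. They view the passage from standard to costandard modules as Koszul duality, a point of view which for exceptional collections goes back to A. Bondal \cite{Bon89}. They also observe that a simple-preserving duality then imposes conditions on the products in $E$, and use this to classify certain algebras with at most four simple modules. In category $\cO$ such a duality exists, so the bar construction of $E$ has the same cohomology as the dual of $E$. We show that the bidegrees occurring in $E$ leave almost no room for this. Every class violating \eqref{GJ} has to be a boundary in the bar construction, and a shortest such class has to be a triple product. No product is ever computed. The interplay between formality, Koszul duality and Koszulity is familiar from rational homotopy theory, see A. Berglund \cite{Ber14}.

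Some of the implications and cases above were known. Yu. Drozd and V. Mazorchuk \cite{DM07} proved that $E$ is Koszul for multiplicity free blocks, and G. Dhillon and V. Makam \cite{DM17} computed the extensions for dihedral groups. B. Shelton \cite{She88} computed them in the Hermitian symmetric cases. H. Ko and V. Mazorchuk \cite{KM24} introduced the division into expected and additional extensions which we use, proved \eqref{GJ} in case (d), and constructed families of additional extensions. In all these works, whenever the extensions are expected, formality follows for degree reasons. The test for \eqref{GJ} by signs of $R$-polynomials is Boe's, and L. Maltoni \cite{Mal26} has recently refined it. Our examples with $I=\emptyset$ overlap with this literature, and we prove all the cases that we need. The main new points are that formality \emph{forces} \eqref{GJ}, and the complete list for arbitrary $I$.

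Here is an outline. Section \ref{notation} contains our conventions. In Section \ref{koszul} we state the form of Koszul duality that we need. Section \ref{richardson} translates extensions of Verma modules into the cohomology of Richardson varieties. The formality criterion is proved in Section \ref{sec_criterion}. Sections \ref{negative} and \ref{positive} treat the non-formal blocks of small rank and the formal blocks, respectively. Section \ref{sec_classification} completes the classification and returns to Grassmannians.

\section{Notation}\label{notation}

We work over $\C$ and write $\mathbb{D}$ for the dual vector space. The shift $\langle1\rangle$ of a graded module raises degrees by one.

Let $G$ be a simply connected semisimple group with opposite Borel subgroups $B$, $B^-$, maximal torus $T=B\cap B^-$ and Weyl group $(W,S)$. For $I\subset S$ let $P\supset B$ be the corresponding parabolic subgroup and put $X=G/P$. We choose a dominant weight $\la$ with stabiliser $W_I$ and identify $W/W_I$ with the orbit $\Omega=W\la$. The length function $\ell$ and the Bruhat order on $\Omega$ are those of the shortest coset representatives, so $\la$ is the least element. A simple reflection $s$ is an \emphbf{ascent} of $x\in\Omega$ if $\langle x,\alpha_s^\vee\rangle>0$ and a \emphbf{descent} if $\langle x,\alpha_s^\vee\rangle<0$. Otherwise it fixes $x$.

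We denote by $X_x$ and $X^x$ the orbits of $B$ and $B^-$ through the $T$-fixed point $x$ of $X$. The intersection $R_{x,y}=X^x\cap X_y$ is non-empty if and only if $x\leq y$. It is then smooth of dimension $l=\ell(y)-\ell(x)$. We call $l$ the \emphbf{length} of the pair $(x,y)$. Cohomology has complex coefficients, and $\gr_w$ is the part of weight $w$.

In types $A$ and $B$ we write weights as sequences of integers, and $s_c$ exchanges the entries $c$ and $c+1$. In type $B_n$ the reflection $s_n$ changes the sign of the last entry. In calculations a sequence such as $(2,0,-1)$ is shortened to $[20\bar1]$.

\section{Koszul duality for standard modules}\label{koszul}

Let $\Lambda$ be a finite dimensional positively graded quasi-hereditary algebra with weight poset $\Omega$. Let $\Delta_x$ and $\nabla_x$ be the graded standard and costandard modules, with top and socle in degree zero, respectively. The space $\Ext^i(\Delta_x,\nabla_y\langle j\rangle)$ is $\C$ for $x=y$, $i=j=0$, and zero otherwise. We put
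\[E^{i,j}(x,y)=\Ext^i(\Delta_x\langle j\rangle,\Delta_y),\qquad E(x,y)=\bigoplus_{i,j}E^{i,j}(x,y),\qquad E=\bigoplus_{x,y}E(x,y),\]
where extensions are taken in graded modules. Thus $E$ is the ungraded $\Ext$-algebra of $\Delta=\bigoplus\Delta_x$. We have $E(x,x)=\C e_x$, and $E(x,y)=0$ unless $x\leq y$. Let $\mathbb{L}$ be the span of the idempotents $e_x$. The algebra $E$ is the cohomology of the DG algebra $\mathcal{E}$ of endomorphisms of a graded projective resolution of $\Delta$.

\begin{defn}
A \emphbf{minimal model} is an $A_\infty$-structure $(m_k)$ on $E$ with $m_1=0$ which admits an $A_\infty$-quasi-isomorphism to $\mathcal{E}$ inducing the identity of $E$. It is \emphbf{graded} if it is strictly unital over $\mathbb{L}$ and, like the quasi-isomorphism, is $\mathbb{L}$-linear and preserves the internal degree $j$. We call $E$ \emphbf{formal} if it has a minimal model, graded or not, with $m_k=0$ for all $k\geq3$.
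\end{defn}

Graded minimal models exist by homotopy transfer. Any two minimal models are related by an $A_\infty$-isomorphism $f$ with $f_1=\id$, see \cite[Section 3]{Kel01}. To avoid signs we regard the $m_k$ as maps of degree one on tensor powers of $E[1]$.

Fix a graded minimal model. For $x<y$ the \emphbf{bar complex} is $\cB(x,y)=\bigoplus_{p\geq1}\cB_p(x,y)$, where
\[\cB_p(x,y)=\bigoplus_{x=z_0<z_1<\dots<z_p=y}E(z_{p-1},z_p)[1]\otimes\dots\otimes E(z_0,z_1)[1].\]
Its differential $d$ is the sum of all maps $\id\otimes m_k\otimes\id$. A tensor of elements of bidegrees $(i_r,j_r)$ has bidegree $(\sum i_r-p,\sum j_r)$, and $d$ has bidegree $(1,0)$.

The next proposition is the Koszul duality underlying \cite{BK18}, with the internal grading taken into account. A \emphbf{graded duality} on $\Lambda$ is a duality on graded modules which fixes the simple modules of degree zero and reverses $\langle1\rangle$. It exchanges $\Delta_x$ and $\nabla_x$.

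\begin{prop}\label{selfdual}
For $x<y$ we have $H^{k,j}(\cB(x,y))\cong\mathbb{D}\Ext^{-k}(\nabla_y,\nabla_x\langle j\rangle)$. If $\Lambda$ has a graded duality, then
\[H^{k,j}(\cB(x,y))\cong\mathbb{D}E^{-k,-j}(x,y).\]
\end{prop}

\begin{proof}
The standard modules generate the bounded derived category of $\Lambda$. Hence $\RHom(\Delta,-)$ embeds this category, compatibly with the grading, into the derived category of right $\mathcal{E}$-modules, which is the derived category of right $A_\infty$-modules over $E$, see \cite[Sections 4 and 7]{Kel01}. The image of $\nabla_x$ has one dimensional cohomology, placed at the vertex $x$ in bidegree $(0,0)$. So it is the simple module $S_x$. The bar resolution of $S_y$ consists of $e_yE$ and the modules $\cB(z,y)\otimes e_zE$ for $z<y$. The complex of its morphisms to $S_x$ is the dual of $\cB(x,y)$. This proves the first isomorphism. A graded duality identifies $\Ext^{-k}(\nabla_y,\nabla_x\langle j\rangle)$ with $\Ext^{-k}(\Delta_x\langle-j\rangle,\Delta_y)$.
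\end{proof}

\begin{cor}\label{boundary}
Suppose that $\Lambda$ has a graded duality, that $x<y$, and that $E^{1-i,-j}(x,y)=0$. Then every $\xi\in E^{i,j}(x,y)$ equals $d\beta$ for some $\beta\in\bigoplus_{p\geq2}\cB_p(x,y)$ of bidegree $(i-2,j)$.
\end{cor}

\begin{proof}
Since $m_1=0$, the differential vanishes on $\cB_1(x,y)$. So $\xi$ is a cycle of bidegree $(i-1,j)$, where the cohomology is zero. The component in $\cB_1(x,y)$ of a primitive can be dropped.
\end{proof}

\section{Verma modules and Richardson varieties}\label{richardson}

We rely on the following results of A. Beilinson, V. Ginzburg and W. Soergel. Depending on conventions, $I$ may have to be replaced by $w_0Iw_0$ in passing between the three categories involved. This is a diagram automorphism and affects none of our results.

\begin{thm}[{\cite[Sections 3.3, 3.5, 3.11, 4.4, 4.5]{BGS96}}]\label{BGS}
Both $\cO^I$ and $\cO_I$ are module categories of Koszul quasi-hereditary algebras with a graded duality. Their weight posets are $\Omega$ and its opposite, respectively.
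\begin{enumerate}[(i)]
\item The block $\cO^I$ is equivalent to the category of perverse sheaves on $X$ which are constant along the orbits $\iota_y\colon X_y\to X$, and extensions may be computed in the derived category of sheaves. We have $\Delta_y=\iota_{y!}\C[\ell(y)](\ell(y)/2)$, and $E^{i,j}(x,y)$ is the part of weight $-j$ of $\Ext^i(\Delta_x,\Delta_y)$.
\item Koszul duality, followed by the graded duality, identifies the space $E^{i,j}(y,x)$ of $\cO_I$ with the space $E^{i+j,-j}(x,y)$ of $\cO^I$.
\end{enumerate}
\end{thm}

Unless we say otherwise, $E$ refers to $\cO^I$. The length of the pair $(y,x)$ in $\cO_I$ is defined to be that of $(x,y)$. The following description is well known; for $I=\emptyset$ it is \cite[Proposition 4.2.1]{RSW14}.

\begin{prop}\label{geometry}
For a pair $x\leq y$ of length $l$,
\[E^{i,j}(x,y)\cong\gr_{l-j}H_c^{l+i}(R_{x,y})\cong\mathbb{D}\gr_{l+j}H^{l-i}(R_{x,y}).\]
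\end{prop}

\begin{proof}
By adjunction, $\Ext^i(\Delta_x,\Delta_y)=H^{l+i}(X_x,\iota_x^!\iota_{y!}\C)(l/2)$. The affine space $X_x$ has an open neighbourhood $X_x\times X^x$ which meets $X_y$ in $X_x\times R_{x,y}$. So we have to compute the costalk at $x$ of the extension by zero to $X^x$ of the constant sheaf on $R_{x,y}$. A one-parameter subgroup of $T$ contracts $X^x$ to $x$ and preserves $R_{x,y}$. By the contraction lemma \cite{Spr84}, the costalk is $H_c^*(R_{x,y})$. The second isomorphism is Poincar\'e duality.
\end{proof}

The next lemma is the geometric form of the recursion for $R$-polynomials, cf. V. Deodhar \cite{Deo85, Deo87}.

\begin{lem}\label{recursion}
Let $s$ be a descent of $y$.
\begin{enumerate}[(a)]
\item If $s$ is a descent of $x$, then $R_{x,y}\cong R_{sx,sy}$.
\item If $s$ fixes $x$, then $R_{x,y}\cong\A^1\times R_{x,sy}$.
\item If $s$ is an ascent of $x$, then $R_{x,y}$ has a closed subvariety $\A^1\times R_{sx,sy}$ with complement $\Gm\times R_{x,sy}$.
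\end{enumerate}
\end{lem}

\begin{proof}
Let $U_s\cong\A^1$ be the root subgroup of $\alpha_s$, and let $Q$ be generated by $B^-$ and $U_s$. The map $(g,z)\mapsto gsz$ is an isomorphism $U_s\times X_{sy}\to X_y$. The $B^-$-orbit of $gsz$ depends only on $z$ and on the point $B^-gs$ of $B^-\backslash Q\cong\mathbb{P}^1$. As $g$ varies, this point runs through the complement of the base point $B^-$.

The $Q$-orbit containing $X^x$ is $X^x\cup X^{sx}$, so $z$ must lie in this union. If $sx=x$, every $g$ is allowed, which gives (b). Otherwise, one of the two orbits is a divisor in the union, namely the one whose index has $s$ as a descent. Exactly one point of $\mathbb{P}^1$ moves $z$ into the divisor. It depends algebraically on $z$, and it is the base point if and only if $z$ lies in the divisor. Thus, for $z$ in the divisor no $gsz$ lies in the divisor, and for $z$ outside it exactly one does. This gives (a) and (c).
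\end{proof}

By induction on $\ell(y)$, all weights in $H_c^*(R_{x,y})$ are even.

\begin{defn}
In either of the blocks $\cO^I$ and $\cO_I$, the \emphbf{defect} of $E^{i,j}(x,y)$ is
\[\delta=\tfrac12(l-j-2i),\]
where $l$ is the length of the pair. Following \cite{KM24}, we call elements of defect zero \emphbf{expected}. A pair $(x,y)$ is expected if all of $E(x,y)$ is, and $(W,I)$ is expected if all pairs are.
\end{defn}

The isomorphism in Theorem \ref{BGS}(ii) preserves defects, so the last notion is the same for the two blocks. By Proposition \ref{geometry}, $(x,y)$ is expected if and only if each $H^h(R_{x,y})$ is pure of weight $2h$. We call a variety with this property \emphbf{diagonal}.

A class of weight $2w$ in $H_c^h(R_{x,y})$ has defect $l-h+w$. Lemma \ref{recursion} and the long exact sequence for $H_c^*$ therefore give the following rule.

\begin{cor}\label{defects}
In cases (a) and (b) of Lemma \ref{recursion}, the defects occurring for $(x,y)$ are those occurring for $(sx,sy)$ and $(x,sy)$, respectively. In case (c), each of them either occurs for $(x,sy)$ or exceeds by one a defect occurring for $(sx,sy)$.\qed
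\end{cor}

\begin{lem}\label{bidegrees}
Let $E^{i,j}(x,y)\neq0$ for a pair of length $l\geq1$ in $\cO^I$ or $\cO_I$.
\begin{enumerate}[(i)]
\item We have $i\geq0$ and $i+j\geq0$, and the defect is a non-negative integer. It is zero if $l=1$.
\item In $\cO^I$, the equality $i+j=0$ implies $i=l$. In $\cO_I$, the equality $i=0$ implies $j=l$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem \ref{BGS}(ii) exchanges $i$ and $i+j$, so it suffices to treat $\cO^I$. As $R_{x,y}$ is smooth, the weights of $H^h(R_{x,y})$ lie between $h$ and $2h$. Hence $l-i\leq l+j\leq2(l-i)$, and $l+j$ is even. For $l=1$ the number $j+2i$ is odd and lies between $0$ and $1$. This proves (i).

The sum $\bigoplus_iE^{i,-i}(x,y)$ is isomorphic to the space of all homomorphisms between two Verma modules in $\cO_I$. By Verma's theorem \cite[Theorem 4.2]{Hum08} it has dimension at most one. Its summand $E^{l,-l}(x,y)\cong\mathbb{D}H^0(R_{x,y})$ is non-zero, which proves (ii).
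\end{proof}

\begin{lem}\label{shortest}
Suppose that $(W,I)$ is not expected. Then in each of $\cO^I$ and $\cO_I$ there is a pair $(x,y)$ of length at least two such that $E(x,y)$ has a non-zero element of defect one, while all shorter pairs are expected.
\end{lem}

\begin{proof}
Again it suffices to treat $\cO^I$. Among the shortest pairs which are not expected, choose $(x,y)$ with $\ell(y)$ minimal. Its length is at least two by Lemma \ref{bidegrees}(i). Let $s$ be a descent of $y$. By Corollary \ref{defects} and minimality we are in case (c), and only the defects $0$ and $1$ occur.
\end{proof}

Finally, put $t=v-v^{-1}$ and consider the Euler characteristic
\[r_{x,y}=\sum_{i,j}(-1)^{l-i}\dim E^{i,j}(x,y)\,v^{-j}.\]
We have $r_{x,\la}=\delta_{x,\la}$. In the three cases of Lemma \ref{recursion},
\begin{equation}\label{rrec}
r_{x,y}=r_{sx,sy},\qquad r_{x,y}=v\,r_{x,sy},\qquad r_{x,y}=t\,r_{x,sy}+r_{sx,sy}.
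\end{equation}
So $v^lr_{x,y}$ is the parabolic $R$-polynomial in $q=v^2$ which counts the points of $R_{x,y}$ over $\mathbb{F}_q$. This is the polynomial meant in \eqref{GJ}.

\begin{ex}\label{running}
Our running example is the Grassmannian of planes in $\C^4$, with $x=\la=[1100]$ and $y=[0011]$. Here $R_{x,y}\cong GL_2$. Its cohomology is an exterior algebra on generators of degrees $1$ and $3$ and weights $2$ and $4$. Hence $E(x,y)$ has a basis in bidegrees $(4,-4)$, $(3,-2)$, $(1,0)$ and $(0,2)$. The first two classes are expected and the other two have defect one.
\end{ex}

\section{The formality criterion}\label{sec_criterion}

In this section $E$ belongs to either $\cO^I$ or $\cO_I$, and $(m_k)$ is a graded minimal model. The product $m_k$ has bidegree $(2-k,0)$ on $E$, and lengths add along chains. Therefore
\begin{equation}\label{raise}
\delta\big(m_k(\xi_1,\dots,\xi_k)\big)=\delta(\xi_1)+\dots+\delta(\xi_k)+k-2
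\end{equation}
for homogeneous composable elements.

\begin{thm}\label{generation}
Let $(x,y)$ be a pair of length at least two. Then every $\xi\in E^{i,j}(x,y)$ equals $d\beta$ for some $\beta\in\bigoplus_{p\geq2}\cB_p(x,y)$ of bidegree $(i-2,j)$. In particular, $E$ is generated as an $A_\infty$-algebra by $\mathbb{L}$ and the spaces $E(x,y)$ of length one.
\end{thm}

\begin{proof}
By Corollary \ref{boundary} it suffices to show that $E^{i,j}(x,y)$ and $E^{1-i,-j}(x,y)$ cannot both be non-zero. If they are, then $i\in\{0,1\}$, and by symmetry we may assume $i=0$. Lemma \ref{bidegrees}(i) gives $j\geq0$ and $1-j\geq0$. The case $j=0$ is excluded by Lemma \ref{bidegrees}(ii). For $j=1$ both $E^{0,1}(x,y)$ and $E^{1,-1}(x,y)$ are non-zero. By Lemma \ref{bidegrees}(ii), the first forces $l=1$ in $\cO_I$ and the second forces $l=1$ in $\cO^I$.

The component of $d\beta$ in $\cB_1(x,y)$ is a sum of products $m_p$ of elements belonging to shorter pairs. The last statement follows by induction on the length.
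\end{proof}

\begin{thm}\label{criterion}
For each of the blocks $\cO^I$ and $\cO_I$ the following are equivalent:
\begin{enumerate}[(1)]
\item $E$ is formal.
\item Some minimal model, graded or not, has $m_3=0$.
\item $(W,I)$ is expected.
\item $E$ is Koszul for the grading by the length of pairs.
\item $E$ is generated as an algebra by $\mathbb{L}$ and the spaces $E(x,y)$ of length one.
\item The Gabber--Joseph formula \eqref{GJ} holds in $\cO^I$ for all $x$ and $y$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (3)$\Rightarrow$(1) follows from \eqref{raise}, and (1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Suppose that (3) fails. Take a pair $(x,y)$ as in Lemma \ref{shortest} and a non-zero $\xi\in E^{i,j}(x,y)$ of defect one, so $j+2i=l-2$. Write $\xi=d\beta$ as in Theorem \ref{generation}. For $p\geq2$, all tensor factors in $\cB_p(x,y)$ belong to shorter pairs and are expected. Hence a non-zero element of $\cB_p(x,y)$ of bidegree $(k,j)$ satisfies
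\begin{equation}\label{barlength}
j+2(k+p)=l.
\end{equation}
For $k=i-2$ this gives $p=3$. Thus $\beta\in\cB_3(x,y)$, and the equation $\xi=d\beta$ says that
\[(m_2\otimes\id+\id\otimes m_2)\beta=0,\qquad m_3\beta=\xi.\]
Let $(m'_k)$ be any minimal model, and let $f$ be an $A_\infty$-isomorphism from $(m_k)$ to $(m'_k)$ with $f_1=\id$. The defining identity of $f$ in three variables reads
\[m_3+f_2(m_2\otimes\id+\id\otimes m_2)=m'_3+m_2(f_2\otimes\id+\id\otimes f_2).\]
If $m'_3=0$, we obtain $\xi=m_2(f_2\otimes\id+\id\otimes f_2)\beta$. Multiply this by $e_y$ on the left and by $e_x$ on the right. Each term on the right hand side contains the first or the last tensor factor of $\beta$. So it becomes a Yoneda product of elements of $E(z,y)$ and $E(x,z)$ for some $x<z<y$. These are expected, and then so is $\xi$. This is a contradiction.

(3)$\Rightarrow$(4). By \eqref{raise}, $m_k=0$ for $k\geq3$. So the complexes $\cB(x,y)$ compute $\Tor^E(\mathbb{L},\mathbb{L})$, and \eqref{barlength} holds for all $p\geq1$. If $H^{k,j}(\cB(x,y))\neq0$, then $E^{-k,-j}(x,y)\neq0$ by Proposition \ref{selfdual}, and (3) gives $-j-2k=l$. Together with \eqref{barlength} this yields $p=l$. Hence $\Tor^E_p(\mathbb{L},\mathbb{L})$ is concentrated in length $p$.

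The implication (4)$\Rightarrow$(5) is clear. Since pairs of length one are expected and defects add under $m_2$, we also have (5)$\Rightarrow$(3).

(3)$\Leftrightarrow$(6). Put $n(i,a)=\dim E^{i,l-2a}(x,y)$ in $\cO^I$. This space has defect $a-i$, and the coefficient of $q^a$ in the $R$-polynomial is $\sum_i(-1)^{l-i}n(i,a)$. If only defect zero occurs, this is \eqref{GJ}. Conversely, \eqref{GJ} implies that the absolute values of these coefficients add up to $\dim E(x,y)$. So there is no cancellation in any of them, and $\sum_in(i,a)=\dim\Ext^a(\Delta_x,\Delta_y)=\sum_bn(a,b)$ for every $a$. Multiplying by $a$ and summing gives $\sum_{i,a}(a-i)\,n(i,a)=0$. As defects are non-negative, they all vanish.
\end{proof}

\begin{ex}
In Example \ref{running}, the classes of bidegrees $(1,0)$ and $(0,2)$ would need partners in bidegrees $(0,0)$ and $(1,-2)$ in order to survive in the bar complex. There are none. All shorter pairs are expected (see Lemma \ref{torus} below), so both classes are triple products. This recovers \cite[Lemma A.1]{MS22} without computing a minimal model.
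\end{ex}

\section{Non-formal blocks of small rank}\label{negative}

If $(x,y)$ is expected, then
\begin{equation}\label{betti}
r_{x,y}=\sum_h(-1)^hb_h\,v^{l-2h},\qquad\text{where }b_h=\dim H^h(R_{x,y}).
\end{equation}
In this section we exhibit eleven pairs for which this is impossible.

To compute $r_{x,y}$, consider the free $\mathbb{Z}[v^{\pm1}]$-module with basis $\Omega$, and the bilinear form $(-,-)$ for which $\Omega$ is orthonormal. Define operators $\Theta_c$ by
\[\Theta_cx=\begin{cases}s_cx&\text{if $s_c$ is a descent of $x$,}\\vx&\text{if $s_c$ fixes $x$,}\\tx+s_cx&\text{if $s_c$ is an ascent of $x$.}\end{cases}\]
They are self-adjoint. A \emphbf{word} for $y$ is a sequence $c_1\dots c_k$ such that applying $s_{c_1},\dots,s_{c_k}$ in turn takes $y$ to $\la$ through descents. By \eqref{rrec}, for any such word and any $a$,
\begin{equation}\label{halves}
r_{x,y}=(\Theta_{c_k}\cdots\Theta_{c_1}x,\la)=(\Theta_{c_a}\cdots\Theta_{c_1}x,\ \Theta_{c_{a+1}}\cdots\Theta_{c_k}\la).
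\end{equation}

\begin{prop}\label{signs}
Put $\rho=v^4-v^2+v^{-2}$. The polynomials $r_{x,y}$ are as in the following table, whose last column lists the coefficients of $v^l,v^{l-2},\dots$ up to the first one that contradicts \eqref{betti}. In particular, none of these pairs is expected.
\begin{center}\small
\begin{tabular}{c|c|c|c|c|l|l|l}
&$W$&$\la$&$x$&$y$&word&$r_{x,y}$&coefficients\\\hline
1&$A_3$&$[1100]$&$\la$&$[0011]$&$2132$&$t^2(v^2+1)$&$1,-1,-1$\\
2&$A_3$&$[100\bar1]$&$\la$&$[\bar1001]$&$13213$&$t\rho$&$1,-2,1,1$\\
3&$A_4$&$[32100]$&$\la$&$[00132]$&$21342132$&$v^2t^2\rho$&$1,-3,3,0,-2$\\
4&$B_3$&$[111]$&$[11\bar1]$&$[\bar1\bar11]$&$21323$&$t^2(v^2+1)$&$1,-1,-1$\\
5&$B_3$&$[211]$&$\la$&$[\bar211]$&$12321$&$t\rho$&$1,-2,1,1$\\
6&$B_3$&$[110]$&$\la$&$[\bar1\bar10]$&$2132132$&$t(v^6-v^2+v^{-2})$&$1,-1,-1$\\
7&$B_3$&$[221]$&$\la$&$[\bar2\bar21]$&$2132132$&$v^2t\rho$&$1,-2,1,1$\\
8&$B_3$&$[210]$&$[201]$&$[\bar10\bar2]$&$132132$&$t\rho$&$1,-2,1,1$
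\end{tabular}
\end{center}
\end{prop}

\begin{proof}
We apply \eqref{halves}. In each case the resulting expression simplifies to the one in the table on substituting $t=v-v^{-1}$.

\emph{Case 1.} Let $u=\Theta_2\la=t[1100]+[1010]$. Then $r_{x,y}=(\Theta_1\Theta_3u,u)=t^2v^2+t^2$.

\emph{Case 2.} Let $u=\Theta_1\Theta_3\la=t^2[100\bar1]+t[010\bar1]+t[10\bar10]+[01\bar10]$. Then $r_{x,y}=(\Theta_2u,u)=vt^4+2t^3+t$.

\emph{Case 3.} Let $u=\Theta_1\Theta_3\Theta_2\la$, so that $r_{x,y}=(\Theta_4u,\Theta_2u)$. For $F\subset\{1,2,3\}$ let $\mu_F$ be obtained from $\la$ by applying those of $s_2,s_1,s_3$, in this order, whose index lies in $F$. Then $u=\sum_Ft^{3-|F|}\mu_F$. The coefficient of $\mu_F$ in $\Theta_2u$ is $t^{4-|F|}$ for $F\neq\emptyset$, and $t^4+t^2$ for $F=\emptyset$. Its coefficient in $\Theta_4u$ is $t^{4-|F|}$ if $3\in F$, and $\varepsilon t^{3-|F|}$ with $\varepsilon=v$ otherwise. No other basis vector occurs in both. Hence
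\begin{equation}\label{A4}
r_{x,y}=\varepsilon\,(t^7+3t^5+t^3)+t^6+2t^4+t^2.
\end{equation}

\emph{Case 4.} Let $u=\Theta_2x=t[11\bar1]+[1\bar11]$. Then $\Theta_2\Theta_3\la=tv[111]+u$ and $r_{x,y}=(\Theta_1\Theta_3u,tv[111]+u)=t^2v^2+t^2$.

\emph{Case 5.} Let $u=\Theta_2\Theta_1\la=tv[211]+t[121]+[112]$. Then $r_{x,y}=(\Theta_3u,u)=t^3v^2+t^3+t$.

In the remaining cases let $u=\Theta_1\Theta_3\Theta_2\la$.

\emph{Case 6.} Here $u=tv^2[110]+t^2[101]+t[011]+t[10\bar1]+[01\bar1]$, and
\[r_{x,y}=(\Theta_2u,u)=t^3v^4+2t^3v^2+vt^2+t^3+t.\]

\emph{Case 7.} Here $u=t^2v[221]+tv[22\bar1]+t^2[212]+t[122]+t[21\bar2]+[12\bar2]$, and
\[r_{x,y}=(\Theta_2u,u)=t^5v^2+2t^4v+t^3v^2+vt^2+t^3+t.\]

\emph{Case 8.} Let $u'=\Theta_1\Theta_3x=t^2[201]+t[021]+t[20\bar1]+[02\bar1]$. Then $u=t^2v[210]+tv[120]+u'$ and $r_{x,y}=(\Theta_2u',u)=vt^4+2t^3+t$.
\end{proof}

For $I=\emptyset$ we use a finer test. It rests on the curious Lefschetz theorem, proved for a large class of cluster varieties by T. Lam and D. Speyer \cite{LS22}, and for Richardson varieties by P. Galashin, T. Lam and M. Sherman-Bennett \cite{GLS23}; see also \cite[Theorem 10.1]{GLSS22} for type $A$.

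\begin{thm}[\cite{GLS23}]\label{lefschetz}
Let $G$ be simple, $I=\emptyset$, and let $R=R_{x,y}$ have even dimension $2d$. There is a class $\gamma\in H^2(R)$ of weight $4$ such that, for all $h$ and all $w\leq d$, multiplication by $\gamma^{d-w}$ is an isomorphism $\gr_{2w}H^h(R)\to\gr_{4d-2w}H^{h+2d-2w}(R)$.
\end{thm}

\begin{prop}\label{regular}
Let $W$ be irreducible with a standard parabolic subgroup of type $A_4$, $D_4$ or $B_3$. Then $(W,\emptyset)$ is not expected.
\end{prop}

\begin{proof}
We choose an element of length $8$ in that subgroup, let $y$ be its image in $\Omega$, and compute $r_{\la,y}$. The calculation takes place within the subgroup.

In type $A_4$ take the word $21342132$. The calculation of Case 3 above applies with $\varepsilon=t$, because $s_4$ is now an ascent of every $\mu_F$. By \eqref{A4}, $r_{\la,y}=t^8+4t^6+3t^4+t^2$.

In type $D_4$, with central vertex $2$, take the word $21342134$ of the square of a Coxeter element. Each of $\Theta_4\Theta_3\Theta_1\Theta_2\la$ and $\Theta_2\Theta_1\Theta_3\Theta_4\la$ is a sum over the subsets $F\subset\{1,2,3,4\}$, where $F$ contributes one basis vector with coefficient $t^{4-|F|}$. A basis vector occurs in both sums exactly when the reflections in $F$ commute. Again $r_{\la,y}=t^8+4t^6+3t^4+t^2$.

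In type $B_3$ take the word $12132132$, and write $\la=[321]$. The vectors $\Theta_3\Theta_1\Theta_2\Theta_1\la$ and $\Theta_2\Theta_1\Theta_3\Theta_2\la$ have ten basis vectors in common, with the following coefficients:
\begin{center}\small
\begin{tabular}{cccccccccc}
$[321]$&$[32\bar1]$&$[231]$&$[312]$&$[23\bar1]$&$[31\bar2]$&$[213]$&$[132]$&$[13\bar2]$&$[123]$\\\hline
$t^4+t^2$&$t^3+t$&$t^3$&$t^3$&$t^2$&$t^2$&$t^2$&$t^2$&$t$&$t$\\
$t^4+t^2$&$t^3$&$t^3$&$t^3$&$t^2$&$t^2$&$t^2$&$t^2$&$t$&$t$
\end{tabular}
\end{center}
So $r_{\la,y}=t^8+5t^6+6t^4+2t^2$.

Suppose that $(\la,y)$ is expected. By \eqref{betti}, a polynomial $t^8+c_1t^6+c_2t^4+c_3t^2$ gives
\[b_2=28-6c_1+c_2,\qquad b_4=70-20c_1+6c_2-2c_3.\]
Thus $(b_2,b_4)=(7,6)$ in types $A_4$ and $D_4$, and $(b_2,b_4)=(4,2)$ in type $B_3$. On the other hand, $H^2(R_{\la,y})$ is pure of weight $4$. By Theorem \ref{lefschetz} with $d=4$ and $w=2$, multiplication by $\gamma^2$ is injective on it. Hence so is multiplication by $\gamma$, and $b_2\leq b_4$. This is a contradiction.
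\end{proof}

\section{Formal blocks}\label{positive}

We now show that the cases listed in the introduction are expected. The first proposition is essentially contained in \cite{DM07}.

\begin{prop}\label{smooth}
The pair $(W,I)$ is expected if $I=S$, if $W$ has rank at most two, if $W$ has type $A_n$ and $S\setminus I$ is $\{s_1\}$ or $\{s_n\}$, and if $W$ has type $B_n$ and $S\setminus I=\{s_1\}$.
\end{prop}

\begin{proof}
In these cases all Schubert varieties in $X$ are rationally smooth. Indeed, this property is read off from Kazhdan--Lusztig polynomials, so it depends only on $(W,I)$. These polynomials are trivial for dihedral groups, and the last two cases are realised by projective spaces for $SL_{n+1}$ and $Sp_{2n}$.

Therefore the simple object $L_z$ is a shifted constant sheaf on the closure of $X_z$. It follows that the $i$-th term of the minimal graded projective resolution of $\Delta_x$ is the sum of the modules $P_z\langle i\rangle$ with $z\geq x$ and $\ell(z)-\ell(x)=i$. Inverting this triangular relation in the graded Grothendieck group shows that $\Delta_y\langle a\rangle$ occurs in $P_z$ only for $a=\ell(y)-\ell(z)$. By BGG reciprocity, $L_z$ occurs in $\Delta_y$ only in that degree. So a non-zero map $P_z\langle i+j\rangle\to\Delta_y$, with $\ell(z)-\ell(x)=i$, requires $i+j=l-i$.
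\end{proof}

For the other cases we split off a torus. If $\omega$ is the fundamental weight of some $s\notin I$, then $x\omega$ is well defined for $x\in W/W_I$. Let $a(x,y)$ be the dimension of the span of the weights $x\omega-y\omega$.

\begin{lem}\label{torus}
A pair $x\leq y$ with $l-a(x,y)\leq2$ is expected.
\end{lem}

\begin{proof}
Write $R=R_{x,y}$ and $a=a(x,y)$. The extremal Pl\"ucker coordinates of weights $x\omega$ and $y\omega$ vanish nowhere on $R$. Their ratio is an invertible function on $R$, on which $T$ acts by the character $\pm(x\omega-y\omega)$. Choose $a$ such functions with independent characters. They define a map $\varphi\colon R\to\Gm^a$. There is a subtorus $T'\subset T$ on which these characters define an isogeny onto $\Gm^a$; let $\Gamma$ be its kernel. The action map $T'\times\varphi^{-1}(1)\to R$ is a Galois covering with group $\Gamma$, and $\Gamma$ acts trivially on $H^*(T')$. Hence
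\[H^*(R)\cong H^*(T')\otimes H',\qquad H'=H^*(\varphi^{-1}(1))^\Gamma,\]
compatibly with weights. By Proposition \ref{geometry}, $H^*(R)$ vanishes above degree $l$. So $H'$ vanishes above degree $l-a\leq2$.

As $T'$ is diagonal and $H'$ is a summand of $H^*(R)$, it remains to see that $H^h(R)$ is pure of weight $2h$ for $h\leq2$. Its weights are even and lie between $h$ and $2h$. The only other possibility is weight $2$ in $H^2(R)$. This would give $E^{l-2,2-l}(x,y)\neq0$, contrary to Lemma \ref{bidegrees}(ii).
\end{proof}

In type $A_{n-1}$ a point of $X$ is a flag of subspaces $V_k\subset\C^n$, with Pl\"ucker coordinates $\pi_F$ indexed by subsets $F$ of size $k$. Let $F_k(x)$ be the set of positions of the $k$ largest entries of $x$. The flag lies in $R_{x,y}$ if and only if, for each $k$ with $s_k\notin I$, the coordinates $\pi_{F_k(x)}$ and $\pi_{F_k(y)}$ are non-zero, and $\pi_F=0$ unless $F_k(x)\leq F\leq F_k(y)$ componentwise.

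\begin{prop}\label{twostep}
If $W$ has type $A_{n-1}$ and $S\setminus I=\{s_1,s_2\}$, then $(W,I)$ is expected.
\end{prop}

\begin{proof}
Take $\la=(2,1,0,\dots,0)$ and $x\leq y$. Suppose that $x_c=y_c=0$ for some $c$. Multiplying the $c$-th coordinate of $\C^n$ by $\tau\in\C$ multiplies $\pi_F$ by $\tau$ if $c\in F$, and leaves it unchanged otherwise. Since $c$ lies in none of the sets $F_k(x)$ and $F_k(y)$, this preserves $R_{x,y}$, also for $\tau=0$. So $R_{x,y}$ deformation retracts onto the subvariety of flags in the $c$-th coordinate hyperplane. This subvariety is the Richardson variety obtained by deleting the $c$-th entries of $x$ and $y$, and its inclusion preserves weights in cohomology.

We may therefore assume that $x$ and $y$ have no common zero, so that $n\leq4$. For $n\leq3$ Proposition \ref{smooth} applies. For $n=4$ the supports of $x$ and $y$ are complementary, and $a(x,y)=2$. Lemma \ref{torus} applies unless $l=5=\dim X$, that is, unless $x=[2100]$ and $y=[0012]$. In that case $s_3$ fixes $x$ and is a descent of $y$, and Lemma \ref{recursion}(b) reduces us to a pair with $l=4$.
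\end{proof}

The last case is \cite[Theorem 19]{KM24}. We include a short geometric proof.

\begin{prop}\label{sl4}
If $W$ has type $A_3$, then $(W,\emptyset)$ is expected.
\end{prop}

\begin{proof}
Regard $x<y$ as permutations. Then $a(x,y)$ is the rank of $1-x^{-1}y$, which is positive and has the parity of $l$. So Lemma \ref{torus} leaves only the pairs with $(l,a)=(5,1)$ or $(6,2)$. These are $(e,w_0s_2)$, $(s_2,w_0)$ and $(e,w_0)$. Translation by $w_0$ identifies the varieties of the first two.

Define polynomials by $Q_0=1$, $Q_1=z_1$ and $Q_k=z_kQ_{k-1}-Q_{k-2}$, and let $Z_k\subset\A^k$ be the set where $Q_k\neq0$. Consecutive $Q_k$ have no common zero, so the hypersurface $Q_k=0$ is isomorphic to $Z_{k-1}$. The Gysin sequence gives $H^h(Z_k)\cong H^{h-1}(Z_{k-1})(-1)$ for $h\geq1$. By induction, all $Z_k$ are diagonal. Note that
\[Q_2=z_1z_2-1,\qquad Q_4=(z_1z_2-1)(z_3z_4-1)-z_1z_4.\]

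A flag in $X^e$ is spanned by the rows of a unique upper unitriangular matrix $(g_{bc})$. We have $\pi_4=g_{14}$, $\pi_{24}=g_{12}g_{24}-g_{14}$, $\pi_{34}=g_{13}g_{24}-g_{14}g_{23}$, and
\[g_{14}\,\pi_{234}=(g_{12}g_{24}-g_{14})(g_{13}g_{34}-g_{14})-g_{12}g_{34}\,\pi_{34}.\]
Where $g_{14}\neq0$ we may use $\pi_{34}$ as a coordinate in place of $g_{23}$.

The variety $R_{e,w_0s_2}$ is given by $\pi_{34}=0$ and $\pi_4\pi_{24}\pi_{234}\neq0$. By the displayed identity it is $\Gm\times Z_2\times Z_2$. The variety $R_{e,w_0}$ is given by $\pi_4\pi_{34}\pi_{234}\neq0$. In the coordinates $g_{14}$, $\pi_{34}$ and
\[z_1=g_{12}\pi_{34}/g_{14}^2,\qquad z_2=g_{24}g_{14}/\pi_{34},\qquad z_3=g_{13}/g_{14},\qquad z_4=g_{34}\]
we have $\pi_{234}=g_{14}Q_4$. So $R_{e,w_0}\cong\Gm^2\times Z_4$. Both varieties are diagonal.
\end{proof}

\section{The classification and the case of Grassmannians}\label{sec_classification}

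\subsection{The classification}

Let $K\subset S$, and let $\mu\in\Omega$ have no descent in $K$. Put $I'=\{s\in K\mid s\mu=\mu\}$. In this situation we say that $(W,I)$ \emphbf{contains} $(W_K,I')$. This relation is transitive.

\begin{lem}\label{contains}
If $(W,I)$ contains one of the eight cases of Proposition \ref{signs}, then it is not expected.
\end{lem}

\begin{proof}
The orbit $W_K\mu$ is identified with $W_K/W_{I'}$, preserving differences of lengths, and $\mu$ is its least element. For $x,y$ in this orbit, the recursion \eqref{rrec} with $s\in K$ reduces $r_{x,y}$ to the values $r_{x',\mu}=\delta_{x',\mu}$. So $r_{x,y}$ is the same for $(W,I)$ as for $(W_K,I')$, and it again contradicts \eqref{betti}.
\end{proof}

\begin{thm}\label{classification}
The equivalent conditions of Theorem \ref{criterion} hold if and only if, for each irreducible factor of $W$ and the part of $I$ lying in it, one of the following is true:
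\begin{enumerate}[(a)]
\item $I=S$, or $W$ has rank at most two;
\item $W$ has type $A_n$ and $S\setminus I$ is one of $\{s_1\}$, $\{s_1,s_2\}$, $\{s_n\}$, $\{s_{n-1},s_n\}$;
\item $W$ has type $B_n$ and $S\setminus I=\{s_1\}$;
\item $W$ has type $A_3$ and $I=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
For a product of groups the varieties $R_{x,y}$ are products. By the K\"unneth formula we may assume that $W$ is irreducible. The listed cases are expected by Propositions \ref{smooth}, \ref{twostep} and \ref{sl4} and the symmetry of the diagram $A_n$.

Let $(W,I)$ be outside the list, so that $W$ has rank at least three and $I\neq S$. If $I=\emptyset$, then $W$ is not of type $A_3$, and Proposition \ref{regular} applies. Assume from now on that $I\neq\emptyset$. We show that $(W,I)$ contains a case of Proposition \ref{signs}.

\emph{Type $A$.} Some value is repeated in $\la$. We may choose $\mu$ to begin with any selection of the entries of $\la$, in decreasing order. If two different values are repeated, we obtain Case 1. If a repeated value is neither the largest nor the smallest, we obtain Case 2. Otherwise, by symmetry, only the smallest value is repeated. As we are not in (b), there are at least three other values, and we obtain Case 3.

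\emph{Type $B$.} The entries of $\la$ are non-negative and include a zero or a repetition. As we are not in (a) or (c), at least two of them are non-zero. Select three entries, at least two of them non-zero, which include a zero or a repetition. Placing them in decreasing order at the end of $\mu$ gives one of Cases 4--8. Note that these cases cover all subsets of the diagram $B_3$ except for the empty set, the whole diagram and the subdiagram $B_2$.

\emph{Type $F_4$.} Let the double bond join $s_2$ and $s_3$. Take $\mu=\la$ and $K=\{s_1,s_2,s_3\}$ or $\{s_2,s_3,s_4\}$. By the last remark, one of these choices gives one of Cases 4--8 unless $s_2,s_3\in I$. If $s_2,s_3\in I$, we may assume by the symmetry of the Coxeter diagram that $s_1\notin I$. Take $\mu=s_1\la$ and $K=\{s_2,s_3,s_4\}$. Then $I'$ contains $s_3$ but not $s_2$, so we again obtain one of Cases 4--8.

\emph{Type $D_4$.} Let $s_2$ be the central vertex. If $I$ contains $s_2$ and at most one leaf, then $\mu=\la$ gives Case 2. If $I$ contains at least two leaves but not $s_2$, then $\mu=\la$ gives Case 1. Up to symmetry, two possibilities remain. For $I=\{s_1,s_2,s_3\}$ take $\mu=s_4\la$ and $K=I$. Then $I'=\{s_1,s_3\}$, which is Case 1. For $I=\{s_1\}$ take $\mu=s_1s_2\la$ and $K=\{s_2,s_3,s_4\}$. We have $\langle\mu,\alpha_2^\vee\rangle=\langle\la,\alpha_1^\vee\rangle=0$, and $\langle\mu,\alpha_c^\vee\rangle=\langle\la,\alpha_2^\vee+\alpha_c^\vee\rangle>0$ for $c=3,4$. So $I'=\{s_2\}$, which is Case 2.

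\emph{Types $D$ and $E$.} Let $K$ be the subdiagram $D_4$. There is an edge of the diagram with exactly one vertex in $I$. Two edges with a common vertex span root subsystems which are conjugate under the longest element of the resulting $A_3$. So our edge spans a subsystem conjugate to one inside $K$. Hence some $\mu\in\Omega$ vanishes on some, but not all, coroots of $K$. After applying an element of $W_K$ we may assume that $\mu$ has no descent in $K$. Then $\emptyset\neq I'\neq K$, and the previous paragraph applies.
\end{proof}

\begin{rmk}
Formality is not governed by the triviality of Kazhdan--Lusztig polynomials, as cases (b) and (d) show. Nor is it inherited by parabolic subcategories: for $\mathfrak{sl}_4$ it holds for $I=\emptyset$ and $I=\{s_1\}$, but fails for $I=\{s_2\}$.
\end{rmk}

\subsection{Grassmannians}

The defect also bounds the higher products in the non-formal case. For $n=1$ and $n=2$ the following gives the two vanishing theorems of \cite{KS12} for these cases, and for larger $n$ it improves their general bound.

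\begin{prop}\label{grassmannian}
Let $X$ be the Grassmannian of $n$-planes in $\C^N$. Then all defects are at most $\binom n2$, and every graded minimal model has $m_k=0$ for $k\geq\binom n2+3$.
\end{prop}

\begin{proof}
The second statement follows from the first by \eqref{raise}. The elements of $\Omega$ are sequences of $n$ ones and $N-n$ zeros. For a pair $(x,y)$, call a position $c$ \emph{opening} if $(x_c,y_c)=(1,0)$ and \emph{closing} if $(x_c,y_c)=(0,1)$. We have $x\leq y$ if and only if no initial segment has more closing than opening positions. Let $a\leq n$ be the number of opening positions, which is also the number of closing ones. Let $M\leq a^2$ count the instances of an opening position preceding a closing one. We claim that for $x\leq y$ all defects are at most $M-\binom{a+1}2$. This number is at most $\binom a2$, so the claim proves the proposition.

We use induction on $\ell(y)$, the case $y=\la$ being trivial. Let $s=s_c$ be a descent of $y$. In cases (a) and (b) of Corollary \ref{defects}, the new pair has the same $M$ and $a$. In case (c), the position $c$ is opening and $c+1$ is closing. Passing to $(sx,sy)$ exchanges them, which keeps $a$ and lowers $M$ by one. This compensates for the increase of the defect. Passing to $(x,sy)$ removes both, and lowers $a$ by one. If the first $c$ positions include $o$ opening and $o'$ closing ones, then $o>o'$, and $M$ drops by $(a-o')+o-1\geq a$. Since $\binom{a+1}2-\binom a2=a$, the bound for $(x,sy)$ is at most the one claimed for $(x,y)$.
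\end{proof}

\begin{thebibliography}{GLSS22}

\bibitem[BGS96]{BGS96} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem[Ber14]{Ber14} A. Berglund, \emph{Koszul spaces}, Trans. Amer. Math. Soc. 366 (2014), 4551--4569.

\bibitem[BK18]{BK18} A. Bodzenta and J. K\"ulshammer, \emph{Ringel duality as an instance of Koszul duality}, J. Algebra 506 (2018), 129--187. arXiv:1701.06222.

\bibitem[Boe92]{Boe92} B. Boe, \emph{A counterexample to the Gabber--Joseph conjecture}, in: Kazhdan--Lusztig theory and related topics, Contemp. Math. 139 (1992), 1--3.

\bibitem[Bon89]{Bon89} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 25--44.

\bibitem[Deo85]{Deo85} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985), 499--511.

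\bibitem[Deo87]{Deo87} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II}, J. Algebra 111 (1987), 483--506.

\bibitem[DhM17]{DM17} G. Dhillon and V. Makam, \emph{Extensions between Verma modules for dihedral groups}, arXiv:1712.05299.

\bibitem[DrM07]{DM07} Yu. Drozd and V. Mazorchuk, \emph{Koszul duality for extension algebras of standard modules}, J. Pure Appl. Algebra 211 (2007), 484--496.

\bibitem[ES23]{ES23} J. N. Eberhardt and C. Stroppel, \emph{Standard extension algebras I: perverse sheaves and Fukaya calculus}, arXiv:2310.09206.

\bibitem[GJ81]{GJ81} O. Gabber and A. Joseph, \emph{Towards the Kazhdan--Lusztig conjecture}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 261--302.

\bibitem[GLS23]{GLS23} P. Galashin, T. Lam and M. Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem[GLSS22]{GLSS22} P. Galashin, T. Lam, M. Sherman-Bennett and D. Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

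\bibitem[Hum08]{Hum08} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[Kel01]{Kel01} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001), 1--35.

\bibitem[Kla10]{Kla10} A. Klamt, \emph{$A_\infty$-structures on the algebra of extensions of Verma modules in the parabolic category $\cO$}, Diplomarbeit, Bonn, 2010. arXiv:1104.0102.

\bibitem[KS12]{KS12} A. Klamt and C. Stroppel, \emph{On the Ext algebras of parabolic Verma modules and $A_\infty$-structures}, J. Pure Appl. Algebra 216 (2012), 323--336.

\bibitem[KM24]{KM24} H. Ko and V. Mazorchuk, \emph{Graded extensions of Verma modules}, Math. Proc. Cambridge Philos. Soc. 177 (2024), 285--311. Numbering as in arXiv:2210.15312.

\bibitem[KKO14]{KKO14} S. Koenig, J. K\"ulshammer and S. Ovsienko, \emph{Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes}, Adv. Math. 262 (2014), 546--592.

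\bibitem[LS22]{LS22} T. Lam and D. Speyer, \emph{Cohomology of cluster varieties I: locally acyclic case}, Algebra Number Theory 16 (2022), 179--230.

\bibitem[MS22]{MS22} C. Y. Mak and I. Smith, \emph{Fukaya--Seidel categories of Hilbert schemes and parabolic category $\cO$}, J. Eur. Math. Soc. 24 (2022). arXiv:1907.07624.

\bibitem[Mal26]{Mal26} L. Maltoni, \emph{A spectral sequence for Rouquier complexes}, arXiv:2611.39512.

\bibitem[RSW14]{RSW14} S. Riche, W. Soergel and G. Williamson, \emph{Modular Koszul duality}, Compos. Math. 150 (2014), 273--332.

\bibitem[She88]{She88} B. Shelton, \emph{Extensions between generalized Verma modules: the Hermitian symmetric cases}, Math. Z. 197 (1988), 305--318.

\bibitem[Soe90]{Soe90} W. Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[Spr84]{Spr84} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 271--282.

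\end{thebibliography}

\end{document}
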